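# Random Lotka–Volterra Dynamics with Many Species: Convergence to Equilibrium and the Sharp Stability Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the Lotka–Volterra equations for $n$ species whose interactions are Gaussian, with strength $\sigma$ and reciprocal correlation $\gamma$. Opper and Diederich, and later Bunin, predicted that a large system settles at a fixed point with truncated Gaussian abundances up to $\sigma_c=\sqrt2/(1+\gamma)$. Existing proofs require $\sigma<1/\sqrt{2(1+\gamma)}$, which is half of $\sigma_c$ for independent interactions. We prove the prediction for independent and for negatively correlated interactions. In the many-species limit, the composition of the community converges below $\sigma_c$, and the system stays away from every uninvadable equilibrium above it. For symmetric interactions, we prove convergence up to $\sigma_c$ with the limits in $n$ and in time taken in either order. For $0<\gamma<1$ we obtain the same threshold, but convergence near it is proved only locally. The proofs compare the trajectory with an approximate message passing iteration started at the fixed point of its state evolution.

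## 1 Introduction

The Lotka–Volterra equations are the basic model of interacting populations. Following May [19], the interactions in a large community are commonly drawn at random. The central question is how heterogeneous they can be before the community stops reaching an equilibrium.

Statistical physics gives a precise answer. Opper and Diederich [22] studied the closely related replicator equation, and Bunin [5] and Galla [10] derived the Lotka–Volterra phase diagram. These works predict a phase in which the dynamics forgets its initial condition and converges to a state with a positive fraction of extinct species. The phase has two boundaries: abundances diverge across one, and the fixed point loses stability across the other, at $\sigma_c=\sqrt2/(1+\gamma)$. The derivations assume that a fixed point is reached and then test its linear stability.

Rigorous results [3, 9, 11] use Volterra's Lyapunov function, which is guaranteed to decrease only when the symmetric part of the interaction matrix is dominated by self-regulation. This gives $\sigma<1/\sqrt2$ for independent interactions, against the predicted $\sqrt2$. It gives $\sigma<1/2$ for symmetric ones, against the predicted $1/\sqrt2$. To our knowledge, these gaps have remained open; see the survey [2].

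**Main contributions.** We study the equations without immigration and without a cap on the abundances.

1. For $\gamma\in[-1,0]\cup\{1\}$ and every $\sigma<\sigma_c$, we prove convergence to the predicted fixed point and locate the transition to unbounded growth (Theorem 4.2). Here $n\to\infty$ before $t\to\infty$. For $0<\gamma<1$, the same holds globally if $\sigma<1/(1+\gamma)$, and locally for all $\sigma<\sigma_c$.

2. For $\gamma=1$, the limits can be exchanged. The exact equilibrium reached at finite $n$ has the predicted abundance distribution for all $\sigma<\sigma_c$ (Theorem 4.3).

3. The threshold is sharp for every $\gamma\in(-1,1)$. Above it, the trajectory violates the equilibrium conditions by a fixed margin (Theorem 5.1). This holds for all $\sigma>\sigma_c$ if $\gamma\le0$, and on an explicit interval above $\sigma_c$ if $\gamma>0$.

**Proof techniques.** We borrow the strategy that Zhang and Mondelli [25] apply to spectral estimators. They design an approximate message passing (AMP) iteration whose fixed point equation defines the object of interest, and they start it at the fixed point of its state evolution. They show that successive iterates merge, and then align the iterates with that object by means of a spectral gap.

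Our object is the long-time state of a differential equation, and the relevant gap closes well before $\sigma_c$. We therefore place the whole trajectory in the same state evolution as the AMP iterates. Their local fields are then jointly Gaussian, up to a reaction term. For $\gamma\le0$, this forces Volterra's function to decrease up to $\sigma_c$.

## 2 Related work

Global stability under negative definiteness is classical; see Takeuchi and Adachi [23]. Clenet, Massol and Najim [9] applied it to independent interactions. Akjouj, Hachem, Maïda and Najim [3] introduced AMP to this problem and proved the truncated Gaussian law for $\gamma=1$ and $\sigma<1/2$. Gueddari, Hachem and Najim [11] developed AMP for elliptic matrices and covered $\sigma<1/\sqrt{2(1+\gamma)}$. These are the closest works, and our iteration (6) is a rescaled version of theirs. In their smaller range, they obtain global stability at finite $n$ and allow unequal growth rates.

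The use of AMP to analyze another estimator also appears in [20], a predecessor of [25]. Montanari and Richard [21] combined AMP with Gaussian comparison for non-negative principal component analysis, and our use of comparison for $\gamma=1$ follows theirs. Celentano [6] proves stability near AMP iterates in all directions, whereas we need it only in the directions that the dynamics explores.

Our form of state evolution uses Bolthausen's conditioning argument [4], written constructively as in Lu [18]; see also Yang [24]. Celentano, Cheng and Montanari [7] derived mean-field limits of Lipschitz flows by discretization. The Lotka–Volterra field is not Lipschitz, so we need an additional stability estimate. The impossibility argument is in the spirit of lower bounds for first-order methods [8]. The reduction to the replicator equation and the use of time averages are standard in evolutionary game theory [12, 13].

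## 3 Problem setup

For $u,v\in\mathbb R^n$, write $\langle u,v\rangle=n^{-1}\sum_iu_iv_i$, $\|u\|^2=\langle u,u\rangle$ and $m(u)=\langle 1,u\rangle$. The abundances satisfy
$$
\dot x_i=x_i\,y_i(x),\qquad y(x)=1-x+\sigma Gx-\mu\, m(x). \tag{1}
$$
The parameters $\sigma>0$, $\mu\in\mathbb R$ and $\gamma\in[-1,1]$ are fixed. The matrix $G$ is Gaussian elliptic. This means that the pairs $(G_{ij},G_{ji})_{i<j}$ and the diagonal entries are independent and centered Gaussian, with off-diagonal variance $1/n$, correlation $\gamma$ within each pair, and diagonal variance $(1+\gamma)/n$.

A *saturated*, or uninvadable, equilibrium is a vector $x\ge0$ with $y(x)\le0$ and $\langle x,y(x)\rangle=0$. The limit of any convergent positive solution is saturated, because $t^{-1}\log x_i(t)$ then tends to $y_i$. For nonzero $x\ge0$, we measure the violation of these conditions by
$$
d(x)=\frac{\|y(x)_+\|}{\|x\|}+\frac{|\langle x,y(x)\rangle|}{\|x\|^2}. \tag{2}
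$$

Let $\omega\in\mathbb R^n$ have bounded i.i.d. entries independent of $G$. A *program* is a finite list of vectors starting with $\omega$. Each later vector is either $G$ times an earlier one, or a Lipschitz function applied entrywise to earlier ones. The instructions do not depend on $n$.

An initial condition is *admissible* if it is the output of a program whose last step is a function with values in a compact subset of $(0,\infty)$. The main example is an i.i.d. vector bounded away from $0$ and $\infty$. Initial conditions that depend on $G$ are allowed as well.

## 4 The equilibrium phase

For $Z\sim N(0,1)$ and $\Delta\in\mathbb R$, let
$$
w_0=\mathbb P(\Delta+Z>0),\qquad w_j=\mathbb E(\Delta+Z)_+^j\ \ (j=1,2),\qquad a=\sqrt{w_2},\qquad k=w_0/a .
$$
Put $b=1/\sigma$ and $\sigma_c=\sqrt2/(1+\gamma)\in(0,\infty]$. The prediction of [5, 10] is expressed through the equation
$$
a(\Delta)+\gamma k(\Delta)=b. \tag{3}
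$$
The next statement is proved in Appendix A.

**Proposition 4.1.** *Equation (3) has a solution $\Delta\ge0$ if and only if $\sigma\le\sigma_c$. This non-negative solution is unique, and it is positive exactly when $\sigma<\sigma_c$.*

For $\sigma<\sigma_c$, we evaluate $w_j,a,k$ at this solution unless stated otherwise, and set
$$
\mu_c=-\frac{\sigma a\Delta}{w_1},\qquad \theta=\frac1{w_1(\mu-\mu_c)}\quad\text{for }\mu>\mu_c. \tag{4}
$$
We write $W_2(u,U)$ for the Wasserstein distance between the empirical law of a vector $u$ and the law of $U$. Limits in probability as $n\to\infty$ are denoted by $\operatorname{plim}$.

**Theorem 4.2.** *Let $\sigma<\sigma_c$. There are a constant $\delta_0>0$ and vectors $v^*=v^*(G)\ge0$, with $\operatorname{plim}W_2(v^*,(\Delta+Z)_+)=0$, that have the following property. Take any admissible initial condition, and assume one of:*

- *(a) $\gamma\in[-1,0]$ or $\gamma=1$;*
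- *(b) $\sigma(1+\gamma)<1$;*
- *(c) the limiting relative entropy of $v^*/\sum_iv_i^*$ with respect to $x(0)/\sum_ix_i(0)$ is less than $\delta_0$.*

*If $\mu>\mu_c$, then $x^*=\theta v^*$ satisfies $\operatorname{plim}d(x^*)=0$. The solution exists on each bounded time interval with probability tending to one, and*
$$
\lim_{t\to\infty}\operatorname{plim}\frac1n\sum_i|x_i(t)-x_i^*|=0,\qquad
\sup_{T}\ \operatorname{plim}\int_0^T\|x(t)-x^*\|^2dt<\infty. \tag{5}
$$
*If $\mu<\mu_c$, there is a finite $t_\infty$ such that $\operatorname{plim}m(x(t))\to\infty$ as $t\uparrow t_\infty$.*

The vector $x^*$ does not depend on the initial condition. Thus (5) gives loss of memory species by species, as well as the limiting abundance distribution. For symmetric interactions, we also control all large times at once.

**Theorem 4.3.** *Let $\gamma=1$, $\sigma<1/\sqrt2$ and $\mu>\mu_c$, and take an admissible initial condition. For every $\varepsilon>0$ there is $T$ such that, with probability tending to one, the solution is global, converges to a saturated equilibrium $x(\infty)$, and satisfies*
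$$
\sup_{T\le t\le\infty}W_2\big(x(t),\theta(\Delta+Z)_+\big)\le\varepsilon .
$$

**Proof strategy.** The vector $v^*$ is a late iterate of the AMP recursion
$$
v^{j+1}=\Big(\Delta+\frac{Gv^j-\gamma k\,v^{j-1}}a\Big)_+,\qquad v^0=a\cdot1,\quad v^{-1}=0. \tag{6}
$$
The choice $\|v^0\|=a$ puts state evolution at its fixed point. Every later iterate therefore has the limiting law of $(\Delta+Z)_+$.

To compare (6) with (1), we represent all programs on one probability space. Let $\Omega$ have the law of $\omega_1$, and let $\mathcal F_0$ be generated by $\Omega$. Put $\mathcal H_{-1}=\{0\}$ and $\mathcal H_l=L^2(\mathcal F_l)$. Given $\mathcal F_l$, let $J$ on $\mathcal H_l\ominus\mathcal H_{l-1}$ be an isonormal Gaussian process independent of $\mathcal F_l$. Let $\mathcal F_{l+1}$ be generated by $\mathcal F_l$ and this process.

Then $J$ extends to a linear isometry of $\mathcal H=L^2(\mathcal F_\infty)$ into itself. Its values are centered, jointly Gaussian and independent of $\Omega$. Define
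$$
\Gamma=J+\gamma J^* .
$$
A program is evaluated in $\mathcal H$ by replacing $\omega$ with $\Omega$ and $G$ with $\Gamma$.

We call a sequence of random vectors $u$ *reachable*, with limit $U\in\mathcal H$, if the following holds. For each $\varepsilon>0$, some program has outputs $e\in\mathbb R^n$ and $E\in\mathcal H$ such that
$$
\limsup_n\mathbb P(\|u-e\|>\varepsilon)\le\varepsilon,\qquad \|U-E\|\le\varepsilon .
$$
In that case we write $u\rightsquigarrow U$.

**Proposition 4.4 (State evolution).** *Suppose $u^j\rightsquigarrow U^j$ for $j=1,\dots,r$. Then $Gu^1\rightsquigarrow\Gamma U^1$, and $f(u^1,\dots,u^r)\rightsquigarrow f(U^1,\dots,U^r)$ for Lipschitz $f$. Moreover, $\operatorname{plim}\langle u^i,u^j\rangle=\mathbb E[U^iU^j]$ and $\operatorname{plim}W_2(u^1,U^1)=0$. A sequence that can be approximated arbitrarily well by reachable sequences, in the sense above, is reachable.*

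The main technical step is to show that the dynamics belongs to this class.

**Theorem 4.5 (Mean-field limit).** *For all $\sigma,\gamma,\mu$ and every admissible initial condition, there are $t_\infty\in(0,\infty]$ and positive random variables $(X(t))_{t<t_\infty}$ such that, for each $T<t_\infty$:*

*(i) The solution of (1) exists on $[0,T]$ with probability tending to one, and $\log x(t)\rightsquigarrow\log X(t)$ for every $t\le T$.*

*(ii) As $n\to\infty$ and then $L\to\infty$, in probability,*
$$
\sup_{t\le T}m\big((x(t)-L)_+\big)+\int_0^T\|(x(t)-L)_+\|^2dt\to0 .
$$

*(iii) We have $\int_0^T\|X\|^2dt<\infty$ and*
$$
\log X(T)=\log X(0)+\int_0^T\big(1-X+\sigma\Gamma X-\mu\,\mathbb EX\big)dt. \tag{7}
$$

*Furthermore, $\int_0^{t_\infty}\mathbb EX\,dt=\infty$, and $t_\infty=\infty$ whenever $\mu$ exceeds a constant $\mu_0(\sigma)$.*

The source of the threshold is easiest to see when $\gamma=0$. The AMP iterates converge in $\mathcal H$ to a solution of $V=(\Delta+JV/a)_+$. Rescale $X$ to a variable $P$ of mean $w_1$. The derivative of Volterra's function $\mathbb E[V\log(V/P)]$ is then a positive multiple of $\langle P-V,(J-a)P\rangle$. Since $JP$ is Gaussian and $P\ge0$, the Cauchy–Schwarz inequality yields
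$$
\langle P-V,(J-a)P\rangle\le-(a-k)\big(\|P\|\|V\|-\langle P,V\rangle\big).
$$
The coefficient $a-k=\Delta w_1/a$ is positive throughout $\sigma<\sigma_c$ and vanishes at $\sigma_c$. Appendices B and C prove Proposition 4.4 and Theorem 4.5, and Appendices D and E complete the argument.

## 5 Loss of equilibrium

Above $\sigma_c$, the trajectory comes close neither to the predicted fixed point nor to any other saturated equilibrium.

**Theorem 5.1.** *Let $\sigma>\sigma_c$ and $\sqrt2\gamma\sigma<1$. There is $\delta=\delta(\sigma,\gamma)>0$ such that, for every $\mu$:*

*(i) Every reachable $u\ge0$ with nonzero limit satisfies $\operatorname{plim}d(u)>\delta$.*

*(ii) For every admissible initial condition and every $T<t_\infty$, the Lebesgue measure of $\{t\le T:d(x(t))\le\delta\}$ tends to zero in probability.*

**Remark 5.2 (Assumptions).** The condition $\sqrt2\gamma\sigma<1$ is automatic for $\gamma\le0$. For $0<\gamma<1$, it holds on a non-empty interval above $\sigma_c$. The restriction $T<t_\infty$ matters only if the abundances diverge in finite time.

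**Remark 5.3 (Algorithms).** Part (i) covers every first-order method that uses a bounded number of products with $G$. It does not say that equilibria fail to exist.

**Proof strategy.** We first show that every approximate equilibrium in $\mathcal H$ is an approximate AMP fixed point for some real solution $\Delta$ of (3). Above $\sigma_c$, such a solution must be negative. We then follow the conditional expectations of this approximate fixed point along $(\mathcal F_l)$. When $\Delta<0$, their norms remain trapped below its full norm, which contradicts martingale convergence. The details are in Lemma D.3 and Appendix F.

## 6 Concluding remarks

For $\gamma\le0$, our results establish the predicted equilibrium phase and its boundaries in the many-species limit. For $\gamma=1$, they extend the rigorous description of the equilibrium from $\sigma<1/2$ to the full predicted range.

Several questions are not settled here. For $0<\gamma<1$ and $1/(1+\gamma)\le\sigma<\sigma_c$, we prove convergence only under assumption (c). For $\gamma<1$, we take $n\to\infty$ first, and $x^*$ is an equilibrium only up to a vanishing error. We do not count the exact equilibria of the finite system, and we do not treat the critical lines themselves. Finally, the reduction to the replicator equation uses equal growth rates.

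## References

[1] R. Adler and J. Taylor. *Random Fields and Geometry.* Springer, 2007.

[2] I. Akjouj, M. Barbier, M. Clenet, W. Hachem, M. Maïda, F. Massol, J. Najim and V. C. Tran. Complex systems in ecology: a guided tour with large Lotka–Volterra models and random matrices. *Proc. R. Soc. A*, 2024.

[3] I. Akjouj, W. Hachem, M. Maïda and J. Najim. Equilibria of large random Lotka–Volterra systems with vanishing species: a mathematical approach. *J. Math. Biol.*, 2024.

[4] E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.*, 2014.

[5] G. Bunin. Ecological communities with Lotka–Volterra dynamics. *Phys. Rev. E*, 2017.

[6] M. Celentano. Sudakov–Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. arXiv:2208.09550.

[7] M. Celentano, C. Cheng and A. Montanari. The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572.

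[8] M. Celentano, A. Montanari and Y. Wu. The estimation error of general first order methods. *COLT*, 2020.

[9] M. Clenet, F. Massol and J. Najim. Equilibrium and surviving species in a large Lotka–Volterra system of differential equations. *J. Math. Biol.*, 2023.

[10] T. Galla. Dynamically evolved community size and stability of random Lotka–Volterra ecosystems. *EPL*, 2018.

[11] M.-Y. Gueddari, W. Hachem and J. Najim. Elliptic approximate message passing and an application to theoretical ecology. Preprint, 2024.

[12] J. Hofbauer and K. Sigmund. *Evolutionary Games and Population Dynamics.* Cambridge University Press, 1998.

[13] J. Hofbauer, S. Sorin and Y. Viossat. Time average replicator and best-reply dynamics. *Math. Oper. Res.*, 2009.

[14] S. Janson. *Gaussian Hilbert Spaces.* Cambridge University Press, 1997.

[15] M. Ledoux. *The Concentration of Measure Phenomenon.* AMS, 2001.

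[16] M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.

[17] V. Losert and E. Akin. Dynamics of games and genes: discrete versus continuous time. *J. Math. Biol.*, 1983.

[18] Y. M. Lu. Householder dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles. *IEEE Trans. Inform. Theory*, 2021.

[19] R. M. May. Will a large complex system be stable? *Nature*, 1972.

[20] M. Mondelli, C. Thrampoulidis and R. Venkataramanan. Optimal combination of linear and spectral estimators for generalized linear models. *Found. Comput. Math.*, 2021.

[21] A. Montanari and E. Richard. Non-negative principal component analysis: message passing algorithms and sharp asymptotics. *IEEE Trans. Inform. Theory*, 2016.

[22] M. Opper and S. Diederich. Phase transition and $1/f$ noise in a game dynamical model. *Phys. Rev. Lett.*, 1992.

[23] Y. Takeuchi and N. Adachi. The existence of globally stable equilibria of ecosystems of the generalized Volterra type. *J. Math. Biol.*, 1980.

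[24] G. Yang. Tensor programs III: neural matrix laws. Preprint, 2020.

[25] Y. Zhang and M. Mondelli. Matrix denoising with doubly heteroscedastic noise: fundamental limits and optimal spectral methods. *NeurIPS*, 2024.

## Appendix

**Notation.** For random variables, $\langle U,V\rangle=\mathbb E[UV]$, $\|U\|$ is the $L^2$ norm and $\|U\|_1=\mathbb E|U|$. Both parts of $u=u_+-u_-$ are non-negative, and $u\wedge L=\min(u,L)$. Constants $C$ and $\kappa>0$ may change from line to line and never depend on $n$.

## A Proof of Proposition 4.1

Let $\phi$ be the standard Gaussian density at $\Delta$. Integration by parts gives $w_1=\phi+\Delta w_0$ and $w_2=w_0+\Delta w_1$. Also $w_0'=\phi$, $w_1'=w_0$ and $w_2'=2w_1$. With $R=w_1/a$, it follows that
$$
a-k=\Delta R,\qquad a'=R,\qquad R'=\frac{w_0w_2-w_1^2}{a^3}>0,\qquad k'=-\Delta R'. \tag{8}
$$
In particular, $k\le k(0)=a(0)=1/\sqrt2$ on $\mathbb R$. For $\Delta\ge0$,
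$$
(a+\gamma k)'\ge a'+k'=\frac{\Delta w_1^2+\phi w_2}{a^3}>0 .
$$
Hence $a+\gamma k$ increases on $[0,\infty)$ from $(1+\gamma)/\sqrt2$ to $\infty$. ∎

We record a consequence for later use. The function $R$ increases from $0$ to $1$ on $\mathbb R$. Thus a non-constant $X\ge0$ in $L^2$ has a unique *shape* $\Delta'$, defined by $\mathbb EX/\|X\|=R(\Delta')$. Call $X$ *normalized* if $\|X\|=a(\Delta')$.

For a normalized $X$ and any standard Gaussian $Z'$ on the same space, with all constants evaluated at $\Delta'$,
$$
w_0-\mathbb E[XZ']=a^2-\mathbb E[X(\Delta'+Z')]\ge\tfrac12\|X-(\Delta'+Z')_+\|^2. \tag{9}
$$

## B Proof of Proposition 4.4

It suffices to couple each program so that its vectors lie within $o_{\mathbb P}(1)$ of vectors whose rows are i.i.d. copies of its values in $\mathcal H$. The assertions about inner products and empirical laws then follow from the law of large numbers and approximation. The closure properties follow because $\|G\|_{\rm op}$ is bounded with probability tending to one, and because approximating programs have Cauchy values in $\mathcal H$.

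Take the elements of $\mathcal H$ to which the program applies $\Gamma$, in order. Orthonormalize them to $V_1,\dots,V_r$, discarding linearly dependent ones. The variables $Z_j=JV_j$ are i.i.d. standard Gaussian and independent of $\Omega$.

If $W\perp V_1,\dots,V_j$, then $JW$ is independent of $(\Omega,Z_1,\dots,Z_j)$. Consequently, every square-integrable function $U$ of these variables satisfies
$$
J^*U=\sum_{i\le j}\langle Z_i,U\rangle V_i .
$$
By induction, $V_j$ is a function of $(\Omega,Z_1,\dots,Z_{j-1})$, and
$$
\Gamma V_j=Z_j+\gamma\sum_{i<j}\langle Z_i,V_j\rangle V_i. \tag{10}
$$

Take $n$ i.i.d. copies of these variables, forming vectors $\omega,z_j,v_j$. Let $e_j$ be the Euclidean Gram–Schmidt basis of the $v_j$, completed measurably at any degenerate step. Let $\Pi_j$ project onto $\{e_1,\dots,e_j\}^\perp$. Take independent $\eta_j\sim N(0,(1+\gamma)/n)$, standard Gaussian vectors $z_j'$, and an elliptic matrix $G'$. Set
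$$
G=\sum_{j\le r}\Big[\eta_je_je_j^\top+\frac{\Pi_jz_je_j^\top+e_j(\gamma z_j+\sqrt{1-\gamma^2}\,z_j')^\top\Pi_j}{\sqrt n}\Big]+\Pi_rG'\Pi_r .
$$
The elliptic law is invariant under orthogonal conjugation. Given $\omega$ and the variables with indices below $j$, the $j$-th bracket is distributed as the first row and column of an elliptic matrix on the range of $\Pi_{j-1}$. Backward induction on $j$ shows that $G$ is elliptic and independent of $\omega$.

We have $\|v_j-\sqrt n\,e_j\|\to0$, $\|\Pi_jz_j-z_j\|\to0$ and $\langle z_i',v_j\rangle\to0$ in probability. Therefore
$$
Gv_j=z_j+\gamma\sum_{i<j}\langle Z_i,V_j\rangle v_i+o_{\mathbb P}(1),
$$
which matches (10). Induction along the program gives the coupling. ∎

We will use three further properties of $J$. First, Gaussian integration by parts gives, for Lipschitz $f$,
$$
J^*f(JU)=\mathbb E[f'(JU)]\,U. \tag{11}
$$
Second, splitting according to whether $|JX|\le L\|X\|$ shows that for $X\ge0$ and any $\varepsilon>0$,
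$$
|\langle X,JX\rangle|\le\varepsilon\|X\|^2+C_\varepsilon(\mathbb EX)^2. \tag{12}
$$
Third, let $U_l$ be the projection of $U$ onto $\mathcal H_l$. By construction,
$$
JU_{l-1}\text{ is }\mathcal F_l\text{-measurable, and }J(U-U_{l-1})\text{ is independent of }\mathcal F_l. \tag{13}
$$

## C Proof of Theorem 4.5

### C.1 A priori bounds

Let $\mathcal G$ be the permutation-invariant set of matrices that satisfy
$$
\|G_{I\times I}\|_{\rm op}\le C_0(|I|/n)^{9/20}\quad\text{for all }I\subset[n]. \tag{14}
$$
For $|I|=j$, this norm has expectation at most $C\sqrt{j/n}$. By Gaussian concentration, for a large enough $C$ it exceeds $C\sqrt{(j/n)\log(en/j)}$ with probability at most $(en/j)^{-2j}$. A union bound gives $\mathbb P(G\in\mathcal G)\to1$ for a suitable $C_0$. We work on this event.

For $x\ge0$, let $I=\{i:x_i>Lm(x)\}$. Then $|I|\le n/L$ and $\|x1_{I^c}\|^2\le Lm(x)^2$. Thus (14) implies
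$$
\langle x,Gx\rangle\le\varepsilon\|x\|^2+C_\varepsilon m(x)^2. \tag{15}
$$
Choose $\mu_0$ so that $K=\sigma G-\mu_011^\top/n$ satisfies $\langle x,Kx\rangle\le\|x\|^2/2$ for $x\ge0$. The matrix $K$ also satisfies (14), with another constant. We take $\mu=\mu_0$ until Section C.4.

For $M\le\infty$ larger than the initial abundances, consider
$$
\dot z=F-x,\qquad F=1+Kx,\qquad x=e^z\wedge M,\qquad z(0)=\log x(0). \tag{16}
$$
The case $M=\infty$ is (1). Let $\Psi_L(z)=\int_{-\infty}^z(e^s\wedge M-L)_+ds$. Then
$$
\frac d{dt}m(\Psi_0(z))=\langle x,F-x\rangle\le m(x)-\tfrac12\|x\|^2\le1-\tfrac14\|x\|^2. \tag{17}
$$
So solutions are global and $\int_0^T\|x\|^2\le C$. Below, constants may depend on $T$ but not on $M$.

**Lemma C.1.** *Let $I_L=\{i:\sup_{t\le T}x_i(t)>L\}$. Then $|I_L|/n\le CL^{-13/10}$ for $L\ge1$.*

*Proof.* We may assume that $L$ exceeds the initial abundances. We have
$$
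\frac d{dt}\Psi_L(z_i)=(x_i-L)_+(F_i-x_i)\le\tfrac12(F_i-L)_+^2\,1_{\{i\in I_L\}}-\tfrac12(x_i-L)_+^2 .
$$
Also $\Psi_L(z_i)\ge L/4$ whenever $x_i\ge2L$. Hence
$$
\max\Big\{\frac L2\,1_{\{i\in I_{2L}\}},\ \int_0^T(x_i-L)_+^2\Big\}\le1_{\{i\in I_L\}}\int_0^T(F_i-L)_+^2. \tag{18}
$$
Averaging over $i$ gives the preliminary bound $|I_L|/n\le C/L$.

For $1\le\ell\le L$, write $F=F^\ell+K(x-\ell)_+$, where $F^\ell=1+K(x\wedge\ell)$. Applying (14) to $I_\ell\supset I_L$ gives
$$
\int_0^T\|1_{I_L}K(x-\ell)_+\|^2\le C\ell^{-9/10}. \tag{19}
$$
Moreover, $\|\dot F^\ell\|\le C\ell\|\dot z\|$, so $\|\sup_{t\le T}|F^\ell|\|\le C\ell$. The fraction of indices with $\sup_tF_i^\ell>L$ is therefore at most $C\ell^2/L^2$. For the other indices, use (18) and (19). This yields
$$
|I_{2L}|/n\le C\ell^2L^{-2}+C\ell^{-9/10}L^{-1}.
$$
Take $\ell=L^{1/3}$. ∎

### C.2 A dimension-free stability estimate

**Lemma C.2.** *Let $x,\tilde x$ be two paths that obey the bound of Lemma C.1, and let $0\le\lambda_i(t)\le\max(x_i(t),\tilde x_i(t))$. If $\dot\zeta=(K-\mathrm{Id})(\lambda\zeta)+f$, with the product $\lambda\zeta$ taken entrywise, then*
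$$
\sup_{t\le T}\|\zeta(t)\|^2\le C\Big(\|\zeta(0)\|^2+\int_0^T\|f\|^2\Big).
$$

*Proof.* Let $\Lambda_i$ be the least number $2^l$, $l\ge0$, that bounds $x_i$ and $\tilde x_i$ on $[0,T]$. Put $\Lambda=\operatorname{diag}(\Lambda_i)$. Split $K=K^\downarrow+K^\uparrow$, where $K^\downarrow_{ij}=K_{ij}1_{\{\Lambda_j\le\Lambda_i\}}$.

The columns of $K^\downarrow$ with $\Lambda_j=2^l$ form a submatrix of $K_{I\times I}$ for $I=\{i:\Lambda_i\ge2^l\}$. So do the rows of $K^\uparrow$ with $\Lambda_i=2^l$. By (14) and the tail bound, both submatrices have norm at most $C2^{-117l/200}$. Since $117/200>1/2$, summing over $l$ gives
$$
\|K^\downarrow\Lambda^{1/2}\|_{\rm op}+\|\Lambda^{1/2}K^\uparrow\|_{\rm op}\le C. \tag{20}
$$
Set
$$
N=\int_0^t\lambda\zeta,\quad \alpha=K^\downarrow N,\quad \beta=\zeta-K^\uparrow N,\quad r=\zeta(0)+\int_0^tf,\quad D=\|\lambda^{1/2}\zeta\| .
$$
Then $N=\alpha-\beta+r$ and $\dot\beta=\dot\alpha-\lambda\zeta+f$. By (20), $\|\dot\alpha\|\le CD$ and $\langle\beta,\lambda\zeta\rangle\ge D^2-C\|N\|D$. Therefore
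$$
\begin{aligned}
\tfrac12\tfrac d{dt}\big(\|\alpha\|^2+\|\beta\|^2\big)&\le C(\|\alpha\|+\|\beta\|+\|r\|)D-D^2+\|\beta\|\|f\|\\
&\le C\big(\|\alpha\|^2+\|\beta\|^2+\|r\|^2+\|f\|^2\big).
\end{aligned}
$$
Grönwall's inequality and $\zeta=\beta+K^\uparrow N$ finish the proof. ∎

### C.3 Removing the truncation

First compare two solutions with $M=\infty$ and data $(G,\omega)$ and $(\tilde G,\tilde\omega)$, where both matrices lie in $\mathcal G$. Lemma C.2 applies to $\zeta=z-\tilde z$ with $f=\sigma(G-\tilde G)\tilde x$. Program outputs are Lipschitz in these data, so
$$
\sup_{t\le T}\|z-\tilde z\|\le C\big(\|G-\tilde G\|_{\rm op}+\|\omega-\tilde\omega\|\big).
$$
It follows that each coordinate $F_i^\ell(t)$ is $C\ell$-Lipschitz on $\mathcal G$ as a function of $(\sqrt nG,\omega)$, in the unnormalized Euclidean norm.

Fix $\omega$ and extend this function to all matrices with the same Lipschitz constant. Gaussian concentration provides numbers $c_i$ with $\mathbb E[(F_i^\ell-c_i)^4;\mathcal G]\le C\ell^4$.

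Exchanging two labels $i,j$ preserves the law of $G$ and moves $\omega$ by a bounded Euclidean distance. Thus $\mathbb E[|F_i^\ell|;\mathcal G]$ and $\mathbb E[|F_j^\ell|;\mathcal G]$ differ by at most $C\ell$. Their average over all indices is at most $C\ell$, so every $|c_i|\le C\ell$. We conclude that $\mathbb E[(F_i^\ell)^4;\mathcal G]\le C\ell^4$. Now (18) and (19), with $\ell=L^{1/3}$, give
$$
\mathbb E\Big[\int_0^T\|(x-L)_+\|^2;\mathcal G\Big]\le C\ell^4L^{-2}+C\ell^{-9/10}\le CL^{-3/10}. \tag{21}
$$
Together with Lemma C.1, this proves (ii).

Next compare $z$ with the solution $z^M$ of (16) for finite $M$. Lemma C.2 applies with $f=(K-\mathrm{Id})(x-M)_+$. By (21),
$$
\mathbb E\big[\sup_{t\le T}\|z-z^M\|^2;\mathcal G\big]\le CM^{-3/10}.
$$
For fixed $M$, the vector field in (16) is bounded and Lipschitz uniformly in $n$. Its Euler scheme therefore converges uniformly in $n$. The Euler iterates are reachable by Proposition 4.4, since the empirical means they involve converge to constants. Hence $z(t)$ is reachable. We call its limit $\log X(t)$, which proves (i).

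The paths $z$ are uniformly $1/2$-Hölder in $\|\cdot\|$. Riemann sums then give $\int_0^Tx\wedge L\rightsquigarrow\int_0^TX\wedge L$. The bound (21) passes to $X$ by monotone convergence, so $\int_0^Tx\rightsquigarrow\int_0^TX$. Taking limits in (16) proves (iii).

Finally, (17) shows that $\mathbb EX\le C$ and $\int_0^T\|X\|^2\le C+2\int_0^T\mathbb EX$, with $C$ independent of $T$. If $\int_0^\infty\mathbb EX$ were finite, (7) would give $\mathbb E\log X(T)\ge T-C\sqrt T-C$. This contradicts Jensen's inequality.

### C.4 General $\mu$

Let $x^\circ$ be the solution for $\mu_0$. Differentiation shows that the solution for $\mu$ is $x(t)=\alpha(\tau)x^\circ(\tau)$, where the scalar $\alpha$ and the time $\tau$ are determined by
$$
\alpha'=1-\alpha+(\mu_0-\mu)\,m(x^\circ)\,\alpha,\qquad\alpha(0)=1,\qquad t=\int_0^\tau\frac{d\tau'}{\alpha(\tau')} .
$$
The function $\alpha$ is positive. It depends continuously on $\tau\mapsto\int_0^\tau m(x^\circ)$, so it converges locally uniformly in probability to a positive deterministic function $\alpha_\infty$.

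Define $X$ by the same change of variables, and set $t_\infty=\int_0^\infty d\tau/\alpha_\infty$. Properties (i)–(iii) carry over, using the Hölder continuity of $\log x^\circ$ for (i). The integral $\int\mathbb EX\,dt$ is unchanged. If $\mu\ge\mu_0$, then $\alpha_\infty\le1$ and $t_\infty=\infty$. ∎

We will repeatedly use the following consequences of (i), (ii) and Proposition 4.4. Means and $\ell^1$ distances to reachable vectors converge at every $t<t_\infty$. Time integrals of squared distances to reachable vectors converge. The quantities $\|x\|$, $\langle x,Gx\rangle$ and $d(x)$ converge in $dt\otimes\mathbb P$ measure on $[0,T]$.

## D Analysis of the AMP fixed point

For any real $\Delta$, the map $\mathcal TU=(\Delta+JU/a)_+$ preserves the closed set $\mathcal S=\{U\in\mathcal H:U\ge0,\ \|U\|=a\}$. For standard Gaussians $Z,Z'$ with correlation $\varrho$, let
$$
\chi(\varrho)=a^{-2}\,\mathbb E[(\Delta+Z)_+(\Delta+Z')_+].
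$$
By Proposition G.1, $\chi$ is increasing and convex on $[0,1]$, with $\chi(1)=1$ and $\chi'(1)=k/a$.

**Lemma D.1.** *Let $\sigma<\sigma_c$. Then $\mathcal T$ is a strict contraction of $\mathcal S$. Its fixed point $V$, with $h=\Delta+JV/a$, satisfies*
$$
V=h_+,\qquad J^*V=kV,\qquad(\Gamma-b)V=-a(\Delta+h_-). \tag{22}
$$
*There is a deterministic sequence $j_n\to\infty$ such that $v^*:=v^{j_n}\rightsquigarrow V$.*

*Proof.* Let $U,U'\in\mathcal S$ and $\varrho=\langle U,U'\rangle/a^2$. Convexity gives
$$
\|\mathcal TU-\mathcal TU'\|^2=2a^2(1-\chi(\varrho))\le(k/a)\|U-U'\|^2 ,
$$
and $k<a$ by (8). Equation (22) follows from (11) and (3).

By (11), the values of (6) in $\mathcal H$ satisfy $J^*V^j=kV^{j-1}$. Hence $V^{j+1}=\mathcal TV^j$ and $V^j\to V$. Since $\operatorname{plim}\|v^i-v^j\|=\|V^i-V^j\|$ for all $i,j$, a diagonal choice of $j_n$ completes the proof. ∎

Assumption (c) of Theorem 4.2 is not vacuous. It holds for $v^j$ clipped to $[\varepsilon,1/\varepsilon]$, when $\varepsilon$ is small and then $j$ is large.

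**Lemma D.2 (Dissipation).** *Let $\sigma<\sigma_c$. There are $\kappa,\delta_1>0$ with the following property. Let $P\in\mathcal H$ satisfy $P\ge0$ and $\mathbb EP=w_1$. If $\gamma\le0$, or $\sigma(1+\gamma)<1$, or $\|P-V\|_1\le\delta_1$, then*
$$
\mathcal D(P):=\langle P-V,(\Gamma-b)P\rangle\le-\kappa\|P-V\|^2. \tag{23}
$$

*Proof.* **The case $\gamma\le0$.** Write $\|P\|=ra$ and $\langle P,V\rangle=ra^2\varrho$. Recall that $\Delta w_1=a(a-k)$. Since $Z'=JP/\|P\|$ is standard Gaussian, $\mathbb E[P(\Delta+Z')]\le a\|P\|$. Therefore
$$
\langle P,JP\rangle\le r^2a^3-ra^2(a-k).
$$
By (22),
$$
\langle V,JP\rangle=kra^2\varrho,\qquad\langle JV,P\rangle=a\big(ra^2\varrho-\mathbb E[Ph_-]-a(a-k)\big).
$$
Substituting these relations and $b=a+\gamma k$ gives
$$
\mathcal D(P)\le a^2(a-k)\big[\gamma(r-1)^2-(1-\gamma)r(1-\varrho)\big]+\gamma a\,\mathbb E[Ph_-].
$$
For $\gamma\le0$, the right side is at most $-a^2(a-k)r(1-\varrho)$.

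On the other hand, $\|P-V\|^2=a^2[(r-1)^2+2r(1-\varrho)]$. The mean constraint gives
$$
w_1^2(1-1/r)^2\le\|P/r-V\|^2=2a^2(1-\varrho).
$$
This proves (23) for $r$ in any bounded range. For large $r$, (12) gives $\mathcal D(P)\le-b\|P\|^2/2+C(1+\|P\|)$, which also implies (23).

**The case $\sigma(1+\gamma)<1$.** Put $U=P-V$, so that $\mathbb EU=0$. By (22),
$$
\mathcal D(P)=(1+\gamma)\langle U,JU\rangle-b\|U\|^2-a\,\mathbb E[Ph_-]. \tag{24}
$$
Now use $\langle U,JU\rangle\le\|U\|^2$.

**The local case.** Let $S=\{h>0\}$ and $\xi=JU-\mathbb E[JU\mid S]$. The Gaussian $JU$ is a multiple of $h-\Delta$ plus an independent part. Conditioning a standard Gaussian on a half-line reduces its variance, so $\mathbb E[\xi^2;S]\le w_0\|U\|^2$. Since $U=P$ on $S^c$,
$$
\langle U,JU\rangle=\langle U,\xi\rangle\le\sqrt{w_0}\,\|U\|^2+\mathbb E[P|\xi|;S^c].
$$
Let $N=\mathbb E[P;S^c]\le\|U\|_1$. The variable $\xi/\|U\|$ has uniformly Gaussian tails. Hence the last term is at most $\varepsilon\|U\|^2+C_\varepsilon N^2$.

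For $\eta>0$, splitting $S^c$ at $h=-\eta$ gives $N\le\sqrt\eta\,\|U\|+\mathbb E[Ph_-]/\eta$. Thus
$$
N^2\le\sqrt\eta\,\|U\|^2+\|U\|_1\,\mathbb E[Ph_-]/\eta .
$$
Finally, since $w_0=ak$,
$$
b-(1+\gamma)\sqrt{w_0}=(\sqrt a-\sqrt k)(\sqrt a-\gamma\sqrt k)>0 .
$$
Choose $\varepsilon$, then $\eta$, then $\delta_1$ small, and substitute into (24). ∎

**Lemma D.3 (Approximate equilibria).** *Assume $b>\sqrt2\gamma_+$. Let $X_j\ge0$ be unit vectors of $\mathcal H$, and let $Y_j=(\Gamma-b)X_j+c_j$ with $c_j\in\mathbb R$. Suppose that $\|(Y_j)_+\|\to0$ and $\langle X_j,Y_j\rangle\to0$. Then $\sigma\le\sigma_c$. If $\sigma<\sigma_c$, then $X_j\to V/a$.*

*Proof.* It suffices to argue along a further subsequence of any given subsequence.

**Step 1: the shapes are bounded.** The $c_j$ are bounded above, because $\mathbb EY_j\le o(1)$. If $\mathbb EX_j\to0$, then (12) and $\langle X_j,Y_j\rangle\to0$ give $c_j\mathbb EX_j\to b$, a contradiction. So $\mathbb EX_j$ is bounded away from zero, and the $c_j$ are bounded.

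If $\mathbb EX_j\to1$, then $X_j\to1$ and $Y_j-c_j\to J1-b$. This Gaussian limit contradicts $\|(Y_j)_+\|\to0$. We may therefore assume that the shapes converge to a finite $\Delta'$. Rescale $(X_j,c_j)$ so that $X_j$ is normalized.

**Step 2: alignment with an AMP step.** Drop the index $j$, and evaluate all constants at the shape of $X$. Put
$$
Z=JX/a,\qquad\hat X=\mathcal TX,\qquad e=X-\hat X,\qquad Z_1=J\hat X/a .
$$
Then $\mathbb Ee=0$ and $\langle e,X\rangle=\|e\|^2/2$. The correlation of $Z$ and $Z_1$ is $\varrho=1-\|e\|^2/(2a^2)$. By (9), $D:=w_0-\mathbb E[XZ]\ge0$. Since $\mathbb E[\hat XZ]=w_0$,
$$
\langle e,Y\rangle=-aD+\gamma a\,\mathbb E[X(Z-Z_1)]-\tfrac b2\|e\|^2 .
$$
Both $Z_1$ and $Z_2=2\varrho Z-Z_1$ are standard Gaussian, so (9) gives $\mathbb E[XZ_i]\le w_0$ for $i=1,2$. Using $Z-Z_1=Z_2-(2\varrho-1)Z$ for the upper bound, we obtain
$$
-D\le\mathbb E[X(Z-Z_1)]\le w_0-(2\varrho-1)(w_0-D)\le D+w_0\|e\|^2/a^2 .
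$$
As $|\gamma|\le1$ and $k\le1/\sqrt2$, it follows that
$$
\langle e,Y\rangle\le-\tfrac12(b-\sqrt2\gamma_+)\|e\|^2 .
$$
But $\langle e,Y\rangle\ge\langle X,Y\rangle-a\|Y_+\|\to0$. Hence $e\to0$.

**Step 3: the shape solves (3).** From now on, evaluate constants at $\Delta'$ and rescale $X$ to norm $a(\Delta')$. We still have $\|X-\mathcal TX\|\to0$. By (11), $J^*X=kX+o(1)$. With $h'=\Delta'+Z$, along a subsequence,
$$
Y=(a+\gamma k-b)h'_+-ah'_-+c+o(1)
$$
for some constant $c$. By the hypotheses, the displayed function of $h'$ is non-positive and orthogonal to $h'_+$. It therefore vanishes for $h'>0$, which forces $a+\gamma k=b$.

**Step 4: the shape is non-negative.** Suppose $\Delta'<0$. Then $\chi'(1)>1$, so $\chi(\varrho_*)<\varrho_*$ for some $\varrho_*\in(0,1)$. Let $\varrho_l=\|\mathbb E[X\mid\mathcal F_l]\|^2/a^2$, with $\varrho_{-1}=0$. By (13), $\|\mathbb E[\mathcal TX\mid\mathcal F_l]\|^2=a^2\chi(\varrho_{l-1})$. Hence
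$$
\sqrt{\varrho_l}\le\sqrt{\chi(\varrho_{l-1})}+\|X-\mathcal TX\|/a .
$$
For large $j$, the last term is at most $\sqrt{\varrho_*}-\sqrt{\chi(\varrho_*)}$. Induction then gives $\varrho_l\le\varrho_*$ for all $l$. This is impossible, because martingale convergence gives $\varrho_l\to1$.

Thus $\Delta'\ge0$, and Proposition 4.1 gives $\sigma\le\sigma_c$. If $\sigma<\sigma_c$, then $\Delta'=\Delta$, and the contraction in Lemma D.1 yields $X\to V$. ∎

Write $\mathcal E(P)=\langle P,(\Gamma-b)P\rangle$. By (22), $\sigma\mathcal E(V)/w_1^2=\mu_c$.

**Lemma D.4 (Energy).** *Let $\gamma=1$ and $\sigma<\sigma_c$. On any probability space, let $P\ge0$ be square-integrable with mean $w_1$, and let $Z'$ be standard Gaussian. Put*
$$
\Phi(P,Z')=2\|P\|\,\mathbb E[PZ']-b\|P\|^2 .
$$
*Then $\Phi\le\mathcal E(V)$ and $\Phi\le-(b-\sqrt2)\|P\|^2$. If $\Phi\to\mathcal E(V)$ along a sequence, then $\|P-(\Delta+Z')_+\|\to0$.*

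*Proof.* Let $\Delta'$ be the shape of $P$; a constant $P$ corresponds to the limit $\Delta'\to\infty$. By (9),
$$
\Phi\le(2k(\Delta')-b)\|P\|^2=w_1(\Delta)^2\,g(\Delta'),\qquad g=\frac{2k-b}{R^2}.
$$
Since $k\le1/\sqrt2$, this gives the second bound.

By (8), $g'=2R'R^{-3}(b-a-k)$. We have $a+k\le\sqrt2<b$ on $(-\infty,0]$, and $a+k$ increases on $[0,\infty)$. So $g$ increases strictly up to $\Delta$ and decreases strictly afterwards. Its maximum gives $(2k-b)a^2=\mathcal E(V)$. Near-equality forces $\Delta'\to\Delta$, and then forces the right side of (9) to zero. ∎

## E Proofs of Theorems 4.2 and 4.3

### E.1 Reduction to the replicator equation

Let $X$ be given by Theorem 4.5, and put $m=\mathbb EX$ and $P=w_1X/m$. Change time by $ds=(\sigma m/w_1)\,dt$. Then $s$ ranges over $[0,\infty)$. The integrability in Theorem 4.5(iii) justifies the chain rule, and (7) becomes
$$
\partial_s\log P=Y:=(\Gamma-b)P+c(s),\qquad c(s)=-\mathcal E(P)/w_1, \tag{25}
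$$
$$
\frac\sigma{w_1}\frac{dm}{ds}=1-m\Big(\mu-\frac{\sigma\mathcal E(P)}{w_1^2}\Big). \tag{26}
$$
We claim that, under the assumptions of Theorem 4.2,
$$
\int_0^\infty\|P(s)-V\|^2ds<\infty. \tag{27}
$$

The function $\mathcal K(s)=\mathbb E[V\log(V/P(s))]$ is finite, non-negative and locally absolutely continuous. Since $\langle P,Y\rangle=0$, its derivative is $-\langle V,Y\rangle=\mathcal D(P)$. If $\gamma\le0$ or (b) holds, Lemma D.2 gives (27).

For (c), Pinsker's inequality gives $\|P-V\|_1^2\le2w_1\mathcal K$. Take $\delta_0=\delta_1^2/(2w_1^2)$. The assumption says that $\mathcal K(0)<w_1\delta_0$. As long as $\mathcal K<w_1\delta_0$, (23) applies and $\mathcal K$ cannot increase. So (23) applies at all times, and (27) follows.

### E.2 The case $\gamma=1$

At finite $n$, put $p=w_1x/m(x)$ and $\mathcal E_n=\langle p,Gp-bp\rangle$. The vector $p$ satisfies the analogue of (25). By symmetry of $G$, $d\mathcal E_n/ds=2\langle p,(\partial_s\log p)^2\rangle\ge0$.

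Passing to the limit, $\mathcal E(P(s))$ is non-decreasing and bounded below, outside a null set of times that we ignore. Note that $\mathcal E(P)=\Phi(P,JP/\|P\|)$. By Lemma D.4, $\|P(s)\|$ is bounded and $c(s)$ converges.

Set $A(s)=\int_0^sP$, $\bar c(s)=s^{-1}\int_0^sc$ and
$$
B(s)=\log\frac{P(s)}{P(0)}=(\Gamma-b)A(s)+s\bar c(s).
$$
The quantity $\langle P,B\rangle$ is a relative entropy, so it is non-negative. Since $\Gamma$ is self-adjoint,
$$
\frac d{ds}\langle A,B\rangle=2\langle P,B\rangle+w_1s\,(c-\bar c)\ge-o(s).
$$
Hence $\bar P=A/s$ and $\bar Y=B/s=(\Gamma-b)\bar P+\bar c$ satisfy $\langle\bar P,\bar Y\rangle\ge-o(1)$.

Also $\|\bar Y_+\|\le C/s$, because $(\log P)_+^2\le P$ and $\log P(0)$ is bounded. It follows that $\langle\bar P,\bar Y\rangle\to0$. Lemma D.3 and $\mathbb E\bar P=w_1$ now give $\bar P\to V$. Therefore
$$
w_1\bar c=\langle\bar P,\bar Y\rangle-\mathcal E(\bar P)\to-\mathcal E(V).
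$$
As $c$ converges, we obtain
$$
\mathcal E(P(s))\to\mathcal E(V). \tag{28}
$$
By Lemma D.4, $\|P-(\Delta+JP/\|P\|)_+\|\to0$. Lemma D.1 then implies $P(s)\to V$. The local case of Lemma D.2 applies at all large times, which proves (27).

### E.3 Completing the proof of Theorem 4.2

Let $\epsilon(s)=\sigma\mathcal E(P(s))/w_1^2-\mu_c$. By (27), $\epsilon\in L^1+L^2$, so $\int_r^s|\epsilon|\le C+C\sqrt{s-r}$.

If $\mu<\mu_c$, the linear equation (26) shows that $m$ grows exponentially in $s$. Thus $t_\infty=(w_1/\sigma)\int_0^\infty ds/m$ is finite, and $m\to\infty$ as $t\uparrow t_\infty$.

Suppose now that $\mu>\mu_c$. Variation of constants in (26) shows that $m$ is bounded above and away from zero, so $t_\infty=\infty$. With $m_*=1/(\mu-\mu_c)$,
$$
\frac\sigma{w_1}\frac d{ds}(m-m_*)=-(\mu-\mu_c)(m-m_*)+m\epsilon .
$$
Young's convolution inequality gives $m-m_*\in L^2$. Together with (27), this shows that $U(t)=X(t)-\theta V$ satisfies $\int_0^\infty\|U\|^2dt<\infty$.

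By (4) and (22), the growth rate at $\theta V$ is $-\theta\sigma ah_-$. It is non-positive and vanishes where $V>0$, so $\operatorname{plim}d(x^*)=0$. It also follows that
$$
\|\dot X\|_1\le C(\|U\|+\|U\|^2).
$$
Thus both the average and the oscillation of $\|U\|_1$ over $[t,t+1]$ tend to zero. Hence $\|U(t)\|_1\to0$. Theorem 4.5 and Lemma D.1 transfer these statements to (5). ∎

### E.4 Proof of Theorem 4.3

Monotonicity of $\mathcal E_n$ and (15) give a constant $C_1$ such that $\|p(t)\|\le C_1$ at all times, on $\mathcal G$. For $\varepsilon\ge0$, consider the deterministic compact set
$$
\mathcal P_\varepsilon=\{p\ge0:\ m(p)=w_1,\ \|p\|\le C_1,\ W_2(p,V)\ge\varepsilon\}.
$$
Let $g$ be a standard Gaussian vector. Between two points $p$ and $q$, the increment variance of $2\|p\|\langle g,p\rangle$ exceeds that of $\langle p,Gp\rangle$ by
$$
\frac2n\Big[(\|p\|^2-\|q\|^2)^2+2(\|p\|\|q\|-\langle p,q\rangle)^2\Big]\ge0 .
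$$
So Proposition G.2 gives
$$
\mathbb E\max_{\mathcal P_\varepsilon}\langle p,Gp-bp\rangle\le\mathbb E\max_{\mathcal P_\varepsilon}\big(2\|p\|\langle g,p\rangle-b\|p\|^2\big).
$$
Couple a uniformly chosen entry of $g$ optimally with a standard Gaussian $Z'$. Since $\mathbb EW_2(g,Z')\to0$, Lemma D.4 bounds the right side by $\mathcal E(V)-\delta(\varepsilon)+o(1)$. Here $\delta(0)=0$, and $\delta(\varepsilon)>0$ for $\varepsilon>0$. By Gaussian concentration, the maximum on the left obeys the same bound in probability.

Fix $\varepsilon>0$ and a small $\eta\in(0,\delta(\varepsilon))$. By (28), monotonicity and Theorem 4.2, we can choose $T$ such that, with probability tending to one,
$$
\mathcal E_n(T)\ge\mathcal E(V)-\eta,\qquad|m(x(T))-m_*|\le\eta .
$$
Monotonicity and the bounds for $\mathcal P_\varepsilon$ and $\mathcal P_0$ then give, at all later times,
$$
W_2(p(t),V)<\varepsilon,\qquad|\mathcal E_n(t)-\mathcal E(V)|\le\eta .
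$$
By the finite-$n$ version of (26), $m(x(t))$ remains within $C\eta$ of $m_*$. So the solution is global, and the required bound follows by taking $\varepsilon$ and $\eta$ small.

By Proposition G.3, $p(t)$ converges. Then $m(x(t))$ converges by (26). The limit $x(\infty)$ is saturated, as noted in Section 3. ∎

## F Proof of Theorem 5.1

The assumptions give $b>\sqrt2\gamma_+$ and $\sigma>\sigma_c$. By Lemma D.3,
$$
2\delta:=\sigma\inf\Big\{\|Y_+\|+|\langle X,Y\rangle|:\ X\ge0,\ \|X\|=1,\ Y=(\Gamma-b)X+c,\ c\in\mathbb R\Big\}>0 .
$$
For any nonzero $U\ge0$ in $\mathcal H$, the growth rate is $\sigma(\Gamma-b)U$ plus a constant. By scaling, the quantity (2) evaluated in $\mathcal H$ is at least $2\delta$, whatever the value of $\mu$.

Part (i) now follows from Proposition 4.4. For part (ii), $X(t)$ is a nonzero element of $\mathcal H$ for almost every $t<t_\infty$. By Theorem 4.5, $d(x(t))$ converges in $dt\otimes\mathbb P$ measure to $d(X(t))\ge2\delta$. ∎

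## G Auxiliary lemmas

**Proposition G.1 (Hermite expansion [14]).** *Let $f$ be Lipschitz, and let $Z,Z'$ be jointly Gaussian standard variables with correlation $\varrho$. Then $\mathbb E[f(Z)f(Z')]=\sum_{l\ge0}c_l\varrho^l$, where $c_l\ge0$ and $\sum_llc_l=\mathbb Ef'(Z)^2$.*

**Proposition G.2 (Gaussian concentration and comparison [1, 15, 16]).** *An $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/(2L^2)}$. If two continuous Gaussian processes $A,B$ on a compact set have equal means and satisfy $\mathbb E(A_p-A_q)^2\le\mathbb E(B_p-B_q)^2$ for all $p,q$, then $\mathbb E\max A\le\mathbb E\max B$.*

**Proposition G.3 (Losert and Akin [17]).** *For a real symmetric matrix $S$, every solution of $\dot p_i=p_i\big((Sp)_i-p^\top Sp\big)$ in the probability simplex converges as $t\to\infty$.*
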